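\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tB}{\tilde B}
\newcommand{\tW}{\tilde W}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\sla}[1]{#1\!\!\!/}

\title{Successful Leptogenesis from Bilinear R-parity Violation\\
through a Thermal CP Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimal supersymmetric standard model with only bilinear
R-parity violation can produce the baryon asymmetry in a standard thermal
history, far above the electroweak transition. Heavy higgsinos induce a
bino--wino--Higgs contact interaction. In the plasma it gives bino decays a
one-loop CP asymmetry that is absent in vacuum and is not suppressed by the
R-parity violating couplings. We compute this asymmetry in closed form. The
resulting yield scales as $(M_{\tB}/M_{pl})^{1/2}$. We bound the solution of
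the leading-order Boltzmann equations from both sides. For
$M_{\tW}=\sqrt3\,M_{\tB}$, the smallest bino mass that gives the observed
asymmetry lies between $2.8\times10^4$ and $8.6\times10^5$~GeV. No mass
degeneracy and no cancellation in the neutrino mass is needed.
\end{abstract}

\section{Introduction}
The ratio of baryon number to entropy is measured to be \cite{Planck}
\be\label{obs}
B\simeq8.7\times10^{-11}.
\ee
In leptogenesis, sphalerons make this excess out of a lepton excess \cite{FY}.
Bilinear R-parity violation is an economical candidate for the source, since
it breaks lepton number without adding fields to the supersymmetric standard
model (SSM). Ben-Dayan \cite{BD} studied gaugino decays in this model. He
multiplied the lepton number violating branching ratio ${\cal B}^{\not L}$,
the CP asymmetry $\epsilon$ and the gaugino abundance at decoupling, found
\be\label{old}
B\lesssim10^{-25}\,({\cal B}^{\not L}/10^{-8}),
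\ee
and concluded that the model fails.

That estimate assumes that the gauginos can decay to higgsinos and sleptons.
If these are heavy, the bino has ${\cal B}^{\not L}=1$ and can decay out of
equilibrium. The obstacle then moves to $\epsilon$. In vacuum it is quadratic
in the R-parity violating couplings, and is of order $10^{-12}$ for a
long-lived bino of mass $10^6$~GeV. The same suppression forces hierarchical
seesaw leptogenesis above about $10^9$~GeV \cite{DI}. We find that in the
plasma there is another contribution, of order $10^{-6}$ for the same bino,
and that it is large enough to give (\ref{obs}).

Section 2 gives the effective Lagrangian and its CP violating invariant.
Section 3 collects the CP conserving rates. The new asymmetry is derived in
Section 4. In Section 5 we bound the departure of the bino from equilibrium,
and in Section 6 we obtain lower and upper bounds on $B$. Section 7
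summarizes the results and their limitations.

Leptogenesis from R-parity violating neutralino decays was proposed by Hambye,
Ma and Sarkar \cite{HMS}; see also \cite{CR}. These models use additional
nonholomorphic soft terms. Ch\'erigu\`ene, Liebler and Porod \cite{CLP} report
success with bilinear terms alone and a neutralino near 100~GeV. They use the
vacuum decay widths of the broken phase, although the baryon number is fixed
above the electroweak phase transition (EWPT), where the mixings behind those
widths are absent. Ref.~\cite{BD} made this objection to the original
proposal. Our calculation is done entirely in the unbroken phase.

Several ingredients come from other settings. The idea of keeping the bino out
of equilibrium by a large $\mu$ term is Cui's \cite{Cui}. She and later
authors \cite{later} use trilinear R-parity violation and a vacuum asymmetry.
Bilinear terms have been used in gravitino decays \cite{KLS}. Le Dall and Ritz
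showed, with an extra singlet scalar, that an interaction between two heavy
fermions can free $\epsilon$ from the neutrino mass \cite{LR}. Asymmetries
from cuts that exist only in a medium appear in \cite{cuts}. To our knowledge,
the source (\ref{source}) below and its consequences are new.

\section{CP and Lepton Number Violation}
We use the model of \cite{BD}, in the basis where the superpotential mass
$\mu$ couples $H_u$ to $H_d$ only. Lepton number is then broken by the soft
terms $b_IL_IH_u$ and $m^2_{0I}H_d^\dagger L_I$, where $L_I$ ($I=e,\mu,\tau$)
are the slepton doublets. With $\ell_I$ the lepton doublets, the fermions
couple through
\begin{align}
-{\cal L}\supset{}&\tfrac1{\sqrt2}H_u^\dagger(g\sigma^a\tW^a+g'\tB)\tilde H_u
+\tfrac1{\sqrt2}H_d^\dagger(g\sigma^a\tW^a-g'\tB)\tilde H_d\nonumber\\
&+\tfrac1{\sqrt2}L_I^\dagger(g\sigma^a\tW^a-g'\tB)\ell_I
+\mu\,\tilde H_u^Ti\sigma^2\tilde H_d+h.c.
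\end{align}
We take $\mu$ and the soft Higgs mixing $b_0$ real and positive. The bino and
wino masses are $M_1e^{i\theta_1}$ and $M_2e^{i\theta_2}$. The phases of
\cite{BD} are $\phi_0=\theta_1$ and $\phi_g=(\theta_1-\theta_2)/2$.

Let the higgsinos, and all scalars except one doublet $\varphi$, have masses
of order $\mu\gg M_2>M_1$. The gluino is heavier than the bino and plays no
role. The light eigenvector of the scalar mass matrix is
\be
H_u=\sin\beta\;\varphi,\qquad H_d=\cos\beta\;i\sigma^2\varphi^*,\qquad
L_I=\xi_I\,i\sigma^2\varphi^* .
\ee
The small numbers $\xi_I={\cal O}(b_I/\mu^2,\,m_{0I}^2/\mu^2)$ measure the
scalar--fermion misalignment identified in \cite{BD}. Their phases can be
absorbed in $\ell_I$.

Eliminating the higgsinos by their equations of motion adds the term
$-(\sin2\beta/4\mu)\,\varphi^\dagger(g\sigma^a\tW^a+g'\tB)^2\varphi$ to
$-{\cal L}$. After the gaugino masses are made real,
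\begin{align}\label{eff}
-{\cal L}_{\rm eff}={}&\tfrac12M_1\tB\tB+\tfrac12M_2\tW^a\tW^a
+y_{1I}\tB\,\varphi^Ti\sigma^2\ell_I
+y_{2I}\tW^a\varphi^Ti\sigma^2\sigma^a\ell_I\nonumber\\
&+c\,\tB\tW^a\varphi^\dagger\sigma^a\varphi
+\tfrac12\big(c_1\tB\tB+c_2\tW^a\tW^a\big)\varphi^\dagger\varphi+h.c.,
\end{align}
where
\begin{align}
y_{1I}&=\frac{g'\xi_I}{\sqrt2}e^{-i\theta_1/2},&
y_{2I}&=-\frac{g\xi_I}{\sqrt2}e^{-i\theta_2/2},\nonumber\\
c&=-\frac{gg'\sin2\beta}{2\mu}e^{-i(\theta_1+\theta_2)/2},&
c_1&=-\frac{g'^2\sin2\beta}{2\mu}e^{-i\theta_1}.
\end{align}
We will not need $c_2$. Heavy scalar exchange is of order $1/\mu^2$ and is
dropped. The couplings $y_{iI}$ are familiar from split supersymmetry
\cite{split}.

We use the notation
\be
\begin{gathered}
r=\frac{M_2}{M_1},\qquad \rho=\frac g{g'},\qquad
|y_i|^2=\sum_I|y_{iI}|^2,\qquad p_I=\frac{|y_{1I}|^2}{|y_1|^2},\\
\chi=\cos(\theta_1+\theta_2),\qquad a=1+r^2+2r\chi .
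\end{gathered}
\ee
For numerical values we take $g\simeq0.61$, $g'\simeq0.38$ and $\rho=1.6$, as
appropriate near $10^6$~GeV. The invariant that will drive leptogenesis is
\be\label{inv}
\im\big[y_{1I}y_{2I}^*(cM_2+c^*M_1)\big]=|y_{1I}y_{2I}c|\,M_1\Theta,\qquad
\Theta=\sin\theta_2-r\sin\theta_1 .
\ee
Since $\Theta=\im(e^{i\theta_2}+re^{-i\theta_1})$, we have
$\Theta^2\le a\le(1+r)^2$. The maximum is reached at
$\theta_2=-\theta_1=\pm\pi/2$, where the vacuum asymmetry, which is
proportional to $\sin2\phi_g$, vanishes.

\section{The Decay and Conversion Rates}
The bino is the lightest superpartner, so all its decays violate lepton
number. The widths into $\ell\varphi$ and $\bar\ell\varphi^\dagger$ sum to
$\Gamma_i=|y_i|^2M_i/8\pi$. Put $z=M_1/T$ and $x=rz$. With Boltzmann
statistics and massless Standard Model particles, the equilibrium decay rates
per unit volume are
\be\label{gam}
\gamma_1=\frac{|y_1|^2T^4}{8\pi^3}z^3K_1(z),\qquad
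\gamma_2=\frac{3|y_2|^2T^4}{8\pi^3}x^3K_1(x).
\ee

The contact terms also change the number of binos. Their squared amplitudes,
summed over spins and isospins, are
\be
\begin{array}{ll}
\tB\varphi\to\tW\varphi\ \mbox{ plus }\ \tB\varphi^\dagger\to\tW\varphi^\dagger:
 &24|c|^2(aM_1^2-t),\\
\tW\to\tB\varphi\varphi^\dagger:&12|c|^2(aM_1^2-t),\\
\tB\tW\to\varphi\varphi^\dagger:&24|c|^2(p_1\cdot p_2-\chi M_1M_2),\\
\tB\tB\to\varphi\varphi^\dagger:&8|c_1|^2(p_1\cdot p_1'-M_1^2\cos2\theta_1).
\end{array}
\ee
Here $p_1$ and $p_2$ are the bino and wino momenta, and $t=(p_1-p_2)^2$. We
quote their rates in units of $3|c|^2T^6/16\pi^5$.

For the scatterings, $0\le-t\le\tau\equiv(s-M_2^2)(1-M_1^2/s)$, and
\be
\gamma_{\rm sc}=\frac{3|c|^2T}{64\pi^5}\int_{M_2^2}^\infty\frac{ds}{\sqrt s}\,
K_1(\sqrt s/T)\,\big(aM_1^2\tau+\tfrac12\tau^2\big).
\ee
The factor $1-M_1^2/s$ lies between $1-r^{-2}$ and 1. If it is replaced by a
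constant $\lambda$, the formula
$\int_1^\infty(w^2-1)^nK_1(xw)\,dw=2^nn!\,K_n(x)/x^{n+1}$ gives the first two
terms of
\be\label{F}
F_\lambda=\lambda az^2xK_1(x)+2\lambda^2x^2K_2(x)
+z^2x^2\big[K_2(z)K_2(x)-\chi K_1(z)K_1(x)\big].
\ee
The third term is the $\tB\tW$ annihilation rate. It follows from the two-body
phase space $1/8\pi$ and from
$\int d\Pi\,e^{-E/T}\{1,E\}=(MT/4\pi^2)\{K_1,MK_2\}$, where
$d\Pi=d^3p/(2\pi)^32E$.

For the three-body decay we drop $-t$ in the amplitude. The phase space is
\be
\int_0^{(M_2-M_1)^2}\!\!dt\,
\frac{\sqrt{[(M_2+M_1)^2-t][(M_2-M_1)^2-t]}}{128\pi^3M_2^2}
\le\frac{(M_2-M_1)^2(1-r^{-2})}{192\pi^3}.
\ee
The sum $F$ of all the bino--wino rates therefore obeys
\be\label{Fb}
F_{1-r^{-2}}\le F\le F_1+\zeta\,az^4xK_1(x),\qquad
\zeta=\tfrac1{12}(r-1)^2(1-r^{-2}).
\ee
In the same units, pair annihilation removes binos at the rate
\be
F_{\tB\tB}=\frac{z^4}{3\rho^2}\big[K_2^2(z)-\cos2\theta_1K_1^2(z)\big].
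\ee

\section{The CP Asymmetry $\epsilon$}
In vacuum the operator $c$ gives no asymmetry, because the bino cannot decay
to a state containing a wino. There is no bino--wino self-energy either, since
${\rm Tr}\,\sigma^a=0$. Only the vertex correction is left, with
$\epsilon\sim|y_2|^2/8\pi$. In the plasma, however, the bino can absorb a
Higgs boson and turn into a real wino. This supplies the missing absorptive
part.

Consider the three states
\be
|1\rangle=|\tB(k+q)\,\varphi(q')\rangle,\quad
|\ell\rangle=|\ell(k)\,\varphi(q)\,\varphi(q')\rangle,\quad
|2\rangle=|\tW(k+q')\,\varphi(q)\rangle .
\ee
They have equal energies when $2k\cdot q=M_1^2$ and $2k\cdot q'=M_2^2$. These
conditions can be met for any masses. The interaction Hamiltonian $V$ connects
each pair of states at first order, through $y_1$, $y_2$ and $c$. From
$T_{fi}=V_{fi}+\sum_nV_{fn}V_{ni}/(E_i-E_n+i0)$, the CP odd part of the rate
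for $i\to f$ through the third state $n$ is
\be
(2\pi)^2\delta(E_f-E_i)\,\delta(E_n-E_i)\,\im(V_{if}V_{fn}V_{ni}).
\ee
This takes a common value $j$ for the steps $1\to\ell\to2\to1$, and the value
$-j$ for the reversed steps. If $P_i$ are the probabilities of the states,
leptons are produced at the net rate
\be\label{cycle}
jP_1-jP_2-(j-j)P_\ell=j\,(P_1-P_2).
\ee
All inverse processes are included, and the rate vanishes in equilibrium. The
antilepton cycle has the opposite $j$, so it doubles the production of lepton
number. The CP odd change of the bino number, $j(P_2-P_\ell)$, vanishes for
each helicity when the other particles are in equilibrium.

In $V_{1\ell}V_{\ell2}V_{21}$ the isospin sum is
\be
\sum(i\sigma^2)_{ij}\,(i\sigma^2\sigma^a)^*_{mj}\,\sigma^a_{im}
=-{\rm Tr}\,\sigma^a\sigma^a=-6 .
\ee
Using $2k\cdot p_i=M_i^2$, the spin sum is
\be
{\rm Tr}\big[P_L\sla k\,(\sla p_2+M_2)(cP_L+c^*P_R)(\sla p_1+M_1)\big]
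=M_1M_2(cM_2+c^*M_1).
\ee
The angular integral for each Higgs boson is
$\int d\Pi_q\,2\pi\delta(2k\cdot q-M^2)=(8\pi k)^{-1}\int_{M^2/4k}^\infty dq$.
Lepton number of flavor $I$ is thus produced, per unit volume, at the rate
\be\label{gen}
S_I=-12M_1M_2\im\big[y_{1I}y_{2I}^*(cM_2+c^*M_1)\big]
\int d\Pi_k\,\big(J_1^<J_2^>-J_1^>J_2^<\big),
\ee
where, with $f_1$ and $f_2$ the bino and wino distributions,
\be
\begin{aligned}
J_i^<&=\frac1{8\pi k}\int_{M_i^2/4k}^\infty dq\,f_i(k+q)\,[1+f_\varphi(q)],\\
J_i^>&=\frac1{8\pi k}\int_{M_i^2/4k}^\infty dq\,f_\varphi(q)\,[1-f_i(k+q)].
\end{aligned}
\ee

The argument so far gives (\ref{gen}) for a dilute gas, where the factors
$1\pm f$ equal one. Thermal asymmetries can cancel when all cuts are summed
\cite{GRM}, so we also examine the lepton self-energy on the closed time path.
This supplies the factors $1\pm f$ and shows that no cut is missing.

At first order in $c$, the contraction containing
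$\langle\varphi^\dagger\sigma^a\varphi\rangle$ vanishes. What remains is a
bino--Higgs bubble $G_1$ and a wino--Higgs bubble $G_2$, joined at the contact
vertex. The self-energy is a sum of terms $wG_1G_2+w^*G_2G_1$, where $w$ is
proportional to $y_1y_2^*c$ or $y_1y_2^*c^*$. For antileptons $w\to w^*$. The
identities
\be
(G_1G_2)^{\gtrless}=G_1^RG_2^{\gtrless}+G_1^{\gtrless}G_2^A,\qquad
G^R-G^A=G^>-G^<
\ee
show that the CP odd part is
\be
\Sigma^>_{\rm odd}=\Sigma^<_{\rm odd}
=i\im w\;\big(G_1^>G_2^<-G_1^<G_2^>\big).
\ee
The dispersive parts of the bubbles have dropped out. Because the two
components are equal, the lepton occupation number drops out of the collision
term as well. At lightlike $k$ the only cut of $G_i$ is
$\ell\varphi\leftrightarrow$ gaugino, so $G_i^{\gtrless}\propto J_i^{\gtrless}$.
This is the structure of (\ref{gen}).

Gauge interactions keep the wino in equilibrium. For the bino we write
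$f_1=(1+\delta)f_1^{\rm eq}$. With Boltzmann statistics,
$J_i^>=(T/8\pi k)\,e^{-M_i^2/4kT}$, $J_2^<=e^{-k/T}J_2^>$ and
$J_1^<=(1+\delta)e^{-k/T}J_1^>$. The integral in (\ref{gen}) becomes
\be
\frac{T^2\delta}{256\pi^4}\int_0^\infty\frac{dk}k
\exp\Big(-\frac kT-\frac{M_1^2+M_2^2}{4kT}\Big)
=\frac{T^2\delta}{128\pi^4}K_0\big(z\sqrt{1+r^2}\big).
\ee
Together with (\ref{inv}) and (\ref{gam}), this gives
\be\label{source}
S_I=p_I\,\epsilon\,\gamma_1\,\delta,\qquad
\epsilon=-\frac{3}{4\pi}\,\rho\,r\,\Theta\,|c|T\,
\frac{K_0\big(z\sqrt{1+r^2}\big)}{K_1(z)} .
\ee
The asymmetry $\epsilon$ does not depend on the $\xi_I$. It is smooth at
$r=1$, so it is not a resonance effect, and it vanishes as $T\to0$.

\section{Departure from Thermal Equilibrium: $\delta$}
We use the standard momentum-averaged Boltzmann equations \cite{BDP} in a
radiation dominated universe. Let $H_1=1.66\,g_*^{1/2}M_1^2/M_{pl}$, with a
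constant $g_*=110$, and define
\be\label{Kk}
K=\frac{\Gamma_1}{H_1},\qquad
\kappa=\frac{3|c|^2M_1^3}{16\pi^3H_1},\qquad
N(z)=\tfrac12z^2K_2(z),\qquad R(z)=\frac{K_1(z)}{K_2(z)} .
\ee
The parameters $K$ and $\kappa$ can be chosen independently, through $\xi_I$
and $\mu$. The bino density is $(2T^3/\pi^2)N(1+\delta)$, and $N'=-RN$. The
rates of Section 3 give
\be\label{de}
\delta'=R\,(1+\delta)-\Big(KzR+\frac{\kappa h}{z^2}\Big)\delta,\qquad
h=\frac{F+(2+\delta)F_{\tB\tB}}{2N}.
\ee
The contact interactions thermalize the bino at $z\ll\kappa$, so we take
$\delta(0)=0$. It follows that $\delta\ge0$, and that $N(1+\delta)$ decreases
from its initial value 1.

From here on we fix $r=\sqrt3$. This is a non-degenerate ratio, chosen because
$\sqrt{1+r^2}=2$ makes the integrals simple.

We first show that $h\le16/3$ for all phases. From $K_2=K_0+2K_1/z$ and
$1-1/2z\le K_0/K_1\le1$ we get
\be\label{Rb}
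\frac z{z+2}\le R(z)\le\frac z{z+3/2},\qquad
\frac{N(x)}{N(z)}\le e^{z-x}\Big(\frac{x+2}{z+2}\Big)^2 .
\ee
The last inequality holds for any $x\ge z\ge0$, by integrating $N'/N=-R$. By
(\ref{Fb}),
\be
\frac F{2N}\le\frac{N(x)}{N(z)}\Big[2+az^2(1+\zeta z^2)\frac{R(x)}x\Big]
+2N(x)\big[1-\chi R(z)R(x)\big].
\ee
The right side is linear in $\chi$, so it is enough to check $\chi=\pm1$. For
$\chi=1$ it is at most
\be
e^{z-x}\Big(\frac{x+2}{z+2}\Big)^2
\Big[2+\frac{(1+\sqrt3)^2z^2(1+\zeta z^2)}{x+3/2}\Big]+\tfrac12e^{-x}(x+2)^2 .
\ee
This elementary function peaks near $z=1.2$, below 4.51. For $\chi=-1$ the
same substitutions give a function below 4.1.

The pair annihilation part of $h$ is at most $(2/3\rho^2)(1+N)(1+R^2)$. We have
$R^2<1/2$ for $z\le3$ and $N<1/2$ for $z\ge3$, so this part is at most
$2/\rho^2<0.79$. Hence $h<5.30<16/3$.

Now choose
\be\label{point}
K=\tfrac12,\qquad\kappa=\tfrac34 .
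\ee
Then (\ref{de}) implies
\be\label{ineq}
\delta'+4\delta/z^2\ge R\,[1+(1-z/2)\,\delta].
\ee
We claim that, for all $z>0$,
\be\label{d0}
\delta(z)\ge\delta_0(z)\equiv
\tfrac1{56}\,z\big(z-\tfrac12\big)\big(\tfrac{13}2-z\big).
\ee
Put $Y=1+(1-z/2)\delta_0$. Expanding both sides verifies the identities
\begin{align}
112\,Y={}&\big(z^2-\tfrac92z-3\big)^2+3z^2-\tfrac{67}2z+103,\\
112z^2\Big[Y-\frac{z+2}z\Big(\delta_0'+\frac{4\delta_0}{z^2}\Big)\Big]
={}&\big(z^3-\tfrac92z^2+z+\tfrac72\big)^2+\big(z^2-\tfrac{25}4z+6\big)^2
\nonumber\\&+\tfrac1{16}(31z^2-80z+60).
\end{align}
The two quadratic remainders have negative discriminants, so both right sides
are positive. With (\ref{Rb}) this gives $\delta_0'+4\delta_0/z^2\le RY$, the
reverse of (\ref{ineq}). Therefore
\be
(\delta-\delta_0)'\ge\big[R\,(1-z/2)-4/z^2\big](\delta-\delta_0).
\ee
For $z\le1/2$ we have $\delta_0\le0\le\delta$. Multiplying by an integrating
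factor then proves (\ref{d0}) for all $z$.

\section{The Baryon Asymmetry}
Let $\Delta_I$ be the density of $L_I-B/3$ in units of $2T^3/\pi^2$, with
$\Delta_I(0)=0$. Inverse decays to both gauginos remove this charge at the
rate $p_I(\gamma_1+\gamma_2)(\mu_{\ell_I}+\mu_\varphi)/T$ per unit volume. The
fast Standard Model reactions impose
$(\mu_{\ell_I}+\mu_\varphi)/T=(12/\pi^2)\sum_JC_{IJ}\Delta_J$. For $T$ between
about $10^5$ and $10^6$~GeV only the electron Yukawa coupling is out of
equilibrium, and \cite{spect}
\be
C=\begin{pmatrix}6/13&0&0\\0&41/111&4/111\\0&4/111&41/111\end{pmatrix}.
\ee
We need two properties of this positive matrix: its eigenvalues are at most
$6/13$, and $\sum_{IJ}(C^{-1})_{IJ}<7.2$. Both also hold for the matrix that
applies at lower temperatures, where the two numbers are $33/79$ and $79/11$.
We treat $C$ as constant while the asymmetry is produced.

From (\ref{Kk}), $|c|M_1=(16\pi^3\kappa/3)^{1/2}(H_1/M_1)^{1/2}$. Using
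(\ref{source}) we obtain
\be\label{Le}
\Delta_I'=-p_IK\Big[(H_1/M_1)^{1/2}\,\sigma\,\delta
+u\sum_JC_{IJ}\Delta_J\Big],
\ee
where
\be
\sigma=\Big(\frac{3\pi\kappa}4\Big)^{1/2}\rho\,r\,\Theta\,z^2K_0(2z),\qquad
u=\frac6{\pi^2}\big[z^3K_1(z)+3\rho^2x^3K_1(x)\big].
\ee
Define $U(z)=\int_z^\infty u\,dz'$, $v_I=\sqrt{p_I}$ and
$X_{IJ}=v_IC_{IJ}v_J$. The fraction of the asymmetry made at $z$ that survives
is $E(z)=v^Te^{-KU(z)X}v$. With the sphaleron factor $28/79$ \cite{HT}, the
solution of (\ref{Le}) gives
\be\label{B}
B=\frac{28}{79}\,\frac{45}{\pi^4g_*}\Big(\frac{H_1}{M_1}\Big)^{1/2}\eta
=1.78\times10^{-9}\,\eta\,\Big(\frac{M_1}{10^6\ {\rm GeV}}\Big)^{1/2},
\ee
where
\be
\eta=K\int_0^\infty\sigma\,\delta\,E\,dz .
\ee
At fixed $K$ and $\kappa$ the number $\eta$ does not depend on $M_1$. The
yield is therefore proportional to $(M_1/M_{pl})^{1/2}$, whereas the vacuum
asymmetry gives a yield linear in $M_1/M_{pl}$. This scaling holds for any
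$r$.

\subsection*{Lower bound}
Take the point (\ref{point}) and $p_I=1/3$. Then $E\ge e^{-U/13}$. The
function $e^wK_1(w)$ decreases, so the normalized tail of $w^3K_1(w)$ lies
below that of $w^3e^{-w}$. Since $\int_0^\infty w^3K_1\,dw=3\pi/2$, this gives
\be
U\le\bar U\equiv\frac9\pi\big[\omega(z)+\sqrt3\rho^2\,\omega(\sqrt3z)\big],
\qquad\omega(z)=e^{-z}\big(1+z+\tfrac12z^2+\tfrac16z^3\big).
\ee
On $\frac12\le z\le\frac{13}2$, the elementary function
$0.11(z+2)e^{\bar U/13}$ has its maximum, 0.993, near $z=1.15$. Hence
$E\ge0.11(z+2)$ on this interval. Outside it $\delta_0\le0$. It follows that
$\delta E\ge0.11(z+2)\delta_0$ for all $z$.

The moments $\int_0^\infty z^nK_0(2z)\,dz=\frac14\Gamma(\frac{n+1}2)^2$ now
give
\be
\int_0^\infty z^2K_0(2z)\,\delta E\,dz\ge
\frac{0.11}{56}\Big(\frac{27}8+\frac{81\pi}{128}\Big)=0.010535 .
\ee
Thus $|\eta|\ge0.0194\,|\Theta|$, and
\be\label{low}
|B|\ge3.45\times10^{-11}\,\big|\sin\theta_2-\sqrt3\sin\theta_1\big|\,
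\Big(\frac{M_1}{10^6\ {\rm GeV}}\Big)^{1/2}.
\ee
For $\theta_2=-\theta_1=\pm\pi/2$ the right side exceeds (\ref{obs}) once
$M_1\ge8.6\times10^5$~GeV. The yield is continuous in the phases and changes
sign with them, so some choice of phases gives exactly the observed value.

At $M_1=10^6$~GeV the point (\ref{point}) corresponds to
\be\label{bench}
M_2=1.7\times10^6\ {\rm GeV},\qquad
\frac\mu{\sin2\beta}\simeq9\times10^9\ {\rm GeV},\qquad
\Big(\sum_I\xi_I^2\Big)^{1/2}\simeq1.6\times10^{-5}.
\ee
The integral is dominated by $z\simeq2$, where $|\epsilon|\simeq10^{-6}$ for
maximal phases. The tree-level neutrino mass is
\be
m_\nu=\frac{|y_1|^2(174\ {\rm GeV})^2}{M_1}\,
\Big|1+\frac{\rho^2}r\,e^{i(\theta_1-\theta_2)}\Big|
\le1.4\times10^{-3}\ {\rm eV},
\ee
so the neutrino mass limits are met for every value of the phases.

\subsection*{Upper bound}
Now let $K$, $\kappa$, $p_I$ and the phases be arbitrary. The Cauchy--Schwarz
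inequality and $e^{-w}\le1/ew$ give
\be
E^2\le v^Te^{-2KUX}v\le\frac{v^TX^{-1}v}{2eKU}\le\frac{3.6}{eKU}.
\ee
The case of a vanishing $p_I$ follows by continuity. Next, the net number of
binos removed cannot exceed the initial number. By (\ref{de}) and the
inequality of arithmetic and geometric means,
\be
1\ge\int_0^\infty\Big(KzR+\frac{\kappa h}{z^2}\Big)N\delta\,dz
\ge\int_0^\infty\big[K\kappa\,zK_1(z)F\big]^{1/2}\delta\,dz .
\ee
It follows that $|\eta|\le\sup_z K|\sigma|E\,[K\kappa zK_1F]^{-1/2}$. When the
bound on $E$ is inserted, both $K$ and $\kappa$ cancel.

To remove the phases we use $\Theta^2\le a$ and $F\ge F_{2/3}$. By (\ref{F}),
$F_{2/3}/a$ is smallest at $\chi=1$. Therefore $|\eta|\le\sup_zQ(z)$, with
\be
Q(z)=\rho\,r(1+r)\,z^2K_0(2z)
\left[\frac{2.7\pi}{e\,zK_1(z)\,U(z)\,F_{2/3}(z)|_{\chi=1}}\right]^{1/2}.
\ee
This function has no free parameters. It vanishes at $z=0$ and falls as
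$z^{-5/4}e^{-(1-\sqrt3/2)z}$ at large $z$. Tabulated Bessel functions give
\be
\begin{array}{c|ccccccc}
z&0.5&1&1.5&2&2.5&3&4\\\hline
U&15.1&13.1&10.2&7.43&5.14&3.46&1.53\\
F_{2/3}&5.32&4.31&3.20&2.22&1.44&0.890&0.300\\
Q&0.173&0.261&0.283&0.278&0.264&0.246&0.207
\end{array}
\ee
The maximum of $Q$ lies near $z=1.6$ and is below 0.29. From (\ref{B}),
\be\label{up}
|B|\le5.2\times10^{-10}\Big(\frac{M_1}{10^6\ {\rm GeV}}\Big)^{1/2}.
\ee
This is smaller than (\ref{obs}) for $M_1$ below about $2.8\times10^4$~GeV.

\section{Conclusions}
For the SSM with bilinear R-parity violation, heavy higgsinos and heavy
scalars, we have shown the following.

1. The bino decays only through lepton number violating channels and can
depart from equilibrium while it is still abundant. The suppressions behind
(\ref{old}) are then absent.

2. Its decays in the plasma have the CP asymmetry (\ref{source}), which is
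proportional to $T/\mu$ and independent of the size of R-parity violation. It
does not require a relative gaugino phase. With $\phi_g=0$ and $\phi_0=\pi/2$,
the bound (\ref{low}) reaches the observed value at $M_1\sim10^7$~GeV.

3. For $M_2=\sqrt3M_1$, the asymmetry maximized over $\mu$, the R-parity
violating couplings and the phases satisfies
\be
0.94\times10^{-10}\le B_{\max}\Big(\frac{10^6\ {\rm GeV}}{M_1}\Big)^{1/2}
\le5.2\times10^{-10}.
\ee
The model can therefore account for the baryon asymmetry with PeV gauginos,
three orders of magnitude below the scale of hierarchical seesaw leptogenesis.
At this mass ratio TeV gauginos are still too light for the mechanism.

The source (\ref{gen}) holds at leading order in the couplings, with full
quantum statistics. The numerical bounds are statements about
eqs.~(\ref{de}) and (\ref{Le}). These use Boltzmann statistics in the rates
and an equilibrium shape for the bino distribution, and they omit thermal
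masses and other Standard Model corrections. We have not computed those
corrections. If they multiply the yield by a factor $f$, the mass thresholds
are multiplied by $f^{-2}$.

The neutrino mass at (\ref{bench}) is too small to explain the observed
splittings, which need another source. A Weinberg operator generated at a high
scale would serve, since its washout is negligible at these temperatures. The
weak scale is tuned, as in any model with heavy scalars, and the bino is not
the dark matter.

\end{document}
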